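\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Characteristic polynomials of non-Hermitian random band matrices: a short proof of the crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M.~Shcherbina and T.~Shcherbina on the second correlation function of characteristic polynomials of $N\times N$ non-Hermitian Gaussian band matrices with bandwidth $W$: in the bulk it has the Ginibre limit for $W\gg\sqrt N$ and factorizes for $1\ll W\ll\sqrt N$. One linear change of variables and a few quadratic form inequalities replace the asymptotic diagonalization of the transfer operator. The argument needs no logarithmic margins, gives error bounds, and applies to correlation functions of any order.
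\end{abstract}

\section{Introduction}\label{s:1}

Let $H$ be an $N\times N$ non-Hermitian random band matrix (RBM) whose entries are independent centered circular complex Gaussian variables with
\begin{equation}\label{J}
\E|H_{ij}|^2=J_{ij},\qquad J=(-W^2\Delta+1)^{-1}.
\end{equation}
Here $\Delta$ is the Neumann Laplacian on $\{1,\dots,N\}$, that is, $(-\Delta f,f)=\sum_{j=1}^{N-1}|f_j-f_{j+1}|^2$. The variances decay exponentially on the scale $|i-j|\sim W$, so $W$ plays the role of the bandwidth.

For Hermitian RBM, Fyodorov and Mirlin \cite{FM} predicted a transition between localization and delocalization at $W\sim\sqrt N$; for proofs see \cite{YY,Dr} and the references there. In the non-Hermitian setting, Han \cite{Han} has recently obtained the transition between Poisson and Ginibre statistics for a periodic block band model, whose variance profile differs from (\ref{J}).

The same threshold is visible in the correlation functions of characteristic polynomials
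\begin{equation}\label{Theta}
\Theta_k(z_1,\dots,z_k)=\E\prod_{p=1}^k|\det(H-z_p)|^2 .
\end{equation}
Their local limits were found in \cite{AV} for the Ginibre ensemble and in \cite{Af} for matrices with iid entries. For Hermitian RBM, the crossover of the second correlation function was established in \cite{TS14,SS17}. For the ensemble (\ref{J}), M.~Shcherbina and T.~Shcherbina \cite{SS25} proved the crossover for $\Theta=\Theta_2$ at the points
\begin{equation}\label{z12}
z_1=z+\zeta/\sqrt N,\qquad z_2=z-\zeta/\sqrt N,\qquad |z|<1,
\end{equation}
with $\zeta$ in a compact subset of $\mathbb C$. In \cite{SS26} they shortened one step of the proof and treated the critical case $W\asymp\sqrt N$, which we do not consider. Both papers expand the transfer operator in Hermite functions and in matrix elements of representations of $SU(2)$, and then estimate its resolvent block by block.

Our purpose is to prove the two theorems of \cite{SS25} without these expansions. We obtain them in the following form.

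\begin{theorem}\label{t:Gin}
Let $H$ be given by (\ref{J}) and $z_1,z_2$ by (\ref{z12}). If $W^2/N\to\infty$ and $W/N\to0$, then
\[
\frac{\Theta(z_1,z_2)}{\Theta^{1/2}(z_1,z_1)\Theta^{1/2}(z_2,z_2)}=\frac{1-e^{-4|\zeta|^2}}{4|\zeta|^2}+O\Big(\frac{\sqrt N}{W}+\sqrt{\frac WN}\Big).
\]
\end{theorem}

\begin{theorem}\label{t:loc}
Let $H$ be given by (\ref{J}) and $z_1,z_2$ by (\ref{z12}). If $W\to\infty$ and $W^2/N\to0$, then
\[
\frac{\Theta(z_1,z_2)}{\Theta(z,z)}=1+O\Big(\frac1{\sqrt W}+\frac W{\sqrt N}\Big).
\]
\end{theorem}

In \cite{SS25} the first limit is proved for $W^2\gg N\log^2N$, $W\le N^{1-\varepsilon_0}$, and the second for $W>N^{\varepsilon_0}$, $W^2\ll N/\log N$. Nothing in our argument depends on $k=2$, so we derive both theorems from a statement about $\Theta_k$.

\begin{theorem}\label{t:k}
Fix $k\ge1$ and $|z|<1$. Let $z_p=z+\zeta_p/\sqrt N$ with bounded $\zeta_p$, and set $X=\diag\{\zeta_1,\dots,\zeta_k\}$.

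(i) If $W^2/N\to\infty$ and $W/N\to0$, then
\[
\frac{\Theta_k(z_1,\dots,z_k)}{\Theta_k(z,\dots,z)}=e^{2\sqrt N\,\Re(\bar z\,\Tr X)}\Big(\int_{U(k)}e^{\Tr X^*U^*XU}dU+O\Big(\frac{\sqrt N}{W}+\sqrt{\frac WN}\Big)\Big).
\]

(ii) If $W\to\infty$, $W^2/N\to0$ and $\Tr X=0$, then the same ratio is $1+O(W^{-1/2}+W/\sqrt N)$.
\end{theorem}

As in \cite{SS25}, we write $\Theta_k$ as an integral over a chain of $k\times k$ matrices $Q_1,\dots,Q_N$, with a weight that is maximal on a multiple of the unitary group. Changing $z$ to $z_p$ moves this surface by $\theta=N^{-1/2}$, which is too much for perturbation theory over $N$ steps. The main idea is to move it back by rescaling the entries of all $Q_j$ by the same complex factors. The transfer operator then takes the form
\[
K_\theta\approx K+\theta K'+\theta^2\nu ,
\]
where $\nu$ is a bounded potential and the quadratic form of $K'$ is bounded by that of $1-K$. Since $1-\|K\|=O(1/W)$, the total effect of $K'$ is $O(N\theta/W)$. For $W^2\gg N$ this is negligible, and $\nu$ produces the integral over $U(k)$. For $W^2\ll N$ we use symmetry: $K'$ and $\nu$ send invariant functions to non-invariant ones, on which $K$ is smaller than $\|K\|$ by a definite amount.

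The dual integral, the maximum surface and the potential $\nu$ all appear in \cite{SS25}, and our rescaling does the job of the $U$-dependent shift of the radial variable used there. Three other ingredients adapt classical ideas. Lemma \ref{l:rigid} uses the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. Lemma \ref{l:gap} is a quantitative diamagnetic inequality (cf.\ \cite{Si}) in the spirit of Mermin and Wagner \cite{MW}. Lemma \ref{l:stab} is a discrete energy estimate for perturbations that are small in the sense of forms (cf.\ \cite{Ka}). All three are proved below, and no result of \cite{SS25,SS26} is assumed.

Section \ref{s:2} contains the integral representation and the rescaling. In Section \ref{s:3} we estimate $\|K\|$, the contribution of the two ends of the chain, and the fluctuations along the chain. Section \ref{s:4} gives the spectral gaps of $K$ and compares $K_\theta$ with $K$. The theorems are proved in Section \ref{s:5}, and the proof of Lemma \ref{l:stab} is placed in the Appendix.

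Positive constants $C,c,C_1,\theta_0$ depend only on $k$, $|z|$ and the bound on the $\zeta_p$; the values of $C$ and $c$ may change from line to line. We write $|Q|^2=\Tr QQ^*$, and $dU$, $dV$ denote the Haar probability measure on $U(k)$. Throughout, $W$ is large and $N\ge10W$.

\section{Integral representation}\label{s:2}

The law of $H$ is invariant under $H\to e^{it}H$, so we may assume that $0\le z<1$. Put $u=(1-z^2)^{1/2}$. For bounded diagonal $k\times k$ matrices $X,Y$ and complex $\theta$, set
\begin{gather*}
A=z+\theta X,\qquad B=z+\theta Y,\qquad S_X=1-\theta zX/u^2,\qquad S_Y=1-\theta zY/u^2,\\
F(\theta)=\E\prod_{p=1}^k\det(A_{pp}-H)\det(B_{pp}-H^*).
\end{gather*}
The ratio in Theorem \ref{t:k} is $F(N^{-1/2})/F(0)$ with $Y=X^*$. Let $\sigma_{pq}=(S_X)_{pp}(S_Y)_{qq}$. We always take $|\theta|\le\theta_0$ with $\theta_0$ small, so that in particular $|\sigma_{pq}-1|\le1/2$. For $Q\in\mathbb C^{k\times k}$ define
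\begin{align}
w_\theta(Q)&=\det\begin{pmatrix}A&-S_XQ\\ S_YQ^*&B\end{pmatrix}\exp\big\{-\Tr S_YQ^*S_XQ+ku^2-\theta z\,\Tr(X+Y)\big\},\label{w}\\
T_\theta(Q)&=\prod_{p,q=1}^k\frac{W^2\sigma_{pq}}{\pi}\,e^{-W^2\sigma_{pq}|Q_{pq}|^2}.\label{T}
\end{align}

\begin{proposition}\label{p:IR}
We have
\begin{equation}\label{IR}
\frac{F(\theta)}{F(0)}=e^{N\theta z\,\Tr(X+Y)}\,\frac{Z(\theta)}{Z(0)}\,\prod_{p,q}\sigma_{pq},
\end{equation}
where
\begin{equation}\label{Z}
Z(\theta)=\int\prod_{j=1}^Nw_\theta(Q_j)\prod_{j=1}^{N-1}T_\theta(Q_j-Q_{j+1})\,dQ_1\cdots dQ_N .
\end{equation}
\end{proposition}

\begin{proof}
We first recall the standard duality argument (cf.\ \cite{Gr} and \cite[Section 2]{SS25}). Write the $2k$ determinants as the Grassmann integral (see \cite{Ef}) of
\[
\exp\Big\{\sum_{j,p}\big(A_{pp}\bar\psi_{jp}\psi_{jp}+B_{pp}\bar\chi_{jp}\chi_{jp}\big)-\sum_{i,j,p}\big(H_{ij}\bar\psi_{ip}\psi_{jp}+\bar H_{ij}\bar\chi_{jp}\chi_{ip}\big)\Big\}.
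\]
The average of the factor containing $H$ is
\[
\exp\Big\{-\sum_{i,j,p,q}J_{ij}(\bar\psi_{ip}\chi_{iq})(\bar\chi_{jq}\psi_{jp})\Big\}
=\E\exp\Big\{\sum_{j,p,q}\Big(\overline{(Q_j)_{pq}}\,\bar\chi_{jq}\psi_{jp}-(Q_j)_{pq}\,\bar\psi_{jp}\chi_{jq}\Big)\Big\},
\]
where the $k^2$ vectors $((Q_j)_{pq})_{j=1}^N$ are independent circular complex Gaussian vectors with covariance $J$. The Grassmann integral now factorizes over $j$. By (\ref{J}),
\[
F(\theta)=C_{N,W}\int\exp\Big\{-W^2\sum_{j=1}^{N-1}|Q_j-Q_{j+1}|^2-\sum_{j=1}^N|Q_j|^2\Big\}\prod_{j=1}^N\det\begin{pmatrix}A&-Q_j\\ Q_j^*&B\end{pmatrix}dQ_j ,
\]
with $C_{N,W}$ independent of $\theta$.

Regard $S_X,S_Y$ for the moment as arbitrary positive diagonal matrices. Substitute $Q_j\to S_X^{1/2}Q_jS_Y^{1/2}$ and conjugate each block matrix by $\diag\{S_X^{1/2},S_Y^{1/2}\}$. The determinants become those of (\ref{w}), the $(p,q)$ terms of the exponent are multiplied by $\sigma_{pq}$, and the Jacobian is $\prod\sigma_{pq}^N$. The resulting expression is analytic in the diagonal entries of $S_X,S_Y$ in a fixed polydisc around $1$, and it is constant when these entries are real. Hence it equals $F(\theta)$ in the whole polydisc. Absorbing $\prod\sigma_{pq}^{N-1}$ into the kernels $T_\theta$, we get (\ref{IR}).
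\end{proof}

We omit the index $\theta$ when $\theta=0$. If $s_1,\dots,s_k$ are the singular values of $Q$, then
\[
w(Q)=\prod_{p=1}^k(z^2+s_p^2)\,e^{1-z^2-s_p^2}.
\]
Thus $0\le w\le1$, and $w=1$ exactly on the surface $uU(k)$. Let $Q=(QQ^*)^{1/2}U$ with $U=U(Q)$ be the polar decomposition, and set
\begin{equation}\label{dvnu}
d(Q)=|Q-uU|=\mathrm{dist}(Q,uU(k)),\qquad v=1-w,\qquad \nu(Q)=\Tr YU^*XU .
\end{equation}
Since $d^2=\sum(s_p-u)^2$ and $u>0$, we have
\begin{equation}\label{vd}
c\min\{d^2,1\}\le v\le C\min\{d^2,1\}.
\end{equation}
The matrices $S_X,S_Y$ were chosen to make the first order term of $w_\theta$ vanish quadratically on the surface.

\begin{lemma}\label{l:w}
For $|\theta|\le\theta_0$ and almost all $Q$,
\begin{equation}\label{w_exp}
w_\theta=w+\theta w'+\theta^2(w\nu+r_\theta),\qquad |w'|\le Cv,\qquad |r_\theta|\le C(v^{1/2}+|\theta|),
\end{equation}
where $w'=\partial_\theta w_\theta|_{\theta=0}$. Moreover,
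\begin{equation}\label{w_b}
|w_\theta|\le e^{C|\theta|^2-cd^2}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{w}), $w_\theta$ and its first three $\theta$-derivatives are bounded by $Ce^{-|Q|^2/3}$. So for (\ref{w_exp}) it suffices to examine the first two Taylor coefficients in the region $d\le u/2$; elsewhere $v\ge c$.

In this region $Q$ is invertible. For invertible $A$, the determinant in (\ref{w}) equals
\[
\det(B+S_YQ^*S_XA^{-1}Q)\det(Q^{-1}AQ)=\det M,\qquad M=BQ^{-1}AQ+S_YQ^*S_XQ ,
\]
and by continuity it equals $\det M$ for all $A$. Since
\[
\Tr BQ^{-1}AQ=kz^2+\theta z\,\Tr(X+Y)+\theta^2\,\Tr YQ^{-1}XQ,
\]
we obtain
\[
w_\theta=\Phi(M)\,e^{\theta^2\Tr YQ^{-1}XQ},\qquad \Phi(M)=e^{k-\Tr M}\det M .
\]
Write $M=M_0+\theta M_1+\theta^2M_2$ and $D=1-Q^*Q/u^2=O(d)$. Then
\[
M_0=1-u^2D,\qquad M_1=z\,(YD+DQ^{-1}XQ)=O(d),\qquad M_2=O(1).
\]
The identity matrix is a critical point of $\Phi$, so $\Phi'(M_0)=O(d)$. Hence $w'=\Phi'(M_0)M_1=O(d^2)$, and the coefficient of $\theta^2$ is
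\[
w\,\Tr YQ^{-1}XQ+\Phi'(M_0)M_2+\tfrac12\Phi''(M_0)(M_1,M_1)=w\nu+O(d).
\]
This proves (\ref{w_exp}). It follows that $|w_\theta|\le1-v/2+C|\theta|^2$, which gives (\ref{w_b}) for bounded $Q$. For large $Q$ use $|w_\theta|\le Ce^{-|Q|^2/3}$.
\end{proof}

We now pass to operators in $L_2(\mathbb C^{k\times k})$. Let $T_\theta$ also denote convolution with (\ref{T}), and let $\tau_\theta$ be the same convolution with $2W^2$ in place of $W^2$. The Fourier multiplier of $\tau_\theta$ is $\exp\{-\sum|\xi_{pq}|^2/(8W^2\sigma_{pq})\}$, so $\tau_\theta^2=T_\theta$ and $\tau_\theta1=1$. The transfer operator is
\[
K_\theta=\tau_\theta w_\theta\tau_\theta .
\]
Separating the first and the last $\ell=\lceil W\rceil$ sites of the chain, we can write
\begin{equation}\label{Z_op}
Z(\theta)=(K_\theta^ng_\theta,\bar g_\theta),\qquad g_\theta=K_\theta^\ell1,\qquad n=N-2\ell .
\end{equation}

\section{Concentration near the maximum surface}\label{s:3}

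The operator $K=\tau w\tau$ satisfies $0\le K\le1$, has a positive kernel, and is compact because $w^{1/2}\tau$ is Hilbert--Schmidt. It commutes with the substitutions $Q\to VQV'$, $V,V'\in U(k)$, and $Q\to Q^*$. Put $\lambda=\|K\|$, $P=K/\lambda$, and
\begin{equation}\label{N}
\cN(f)^2=((1-K)f,f)=((1-T)f,f)+\|v^{1/2}\tau f\|^2 .
\end{equation}

\begin{lemma}\label{l:top}
We have $\lambda\ge1-C/W$. There is $\Psi\ge0$ with $K\Psi=\lambda\Psi$, $\|\Psi\|=1$ and
\[
\Big(\int\Psi\,dQ\Big)^2\ge cW^{-k^2/2}.
\]
\end{lemma}

\begin{proof}
Since $v\le1$ and $(1-\tau)^2\le1-T$,
\begin{equation}\label{vtau}
\big|\,\|v^{1/2}f\|-\|v^{1/2}\tau f\|\,\big|\le((1-T)f,f)^{1/2}.
\end{equation}
For $f=e^{-W|Q-uI|^2}$, both $((1-T)f,f)\le\|\nabla f\|^2/4W^2$ and $\|v^{1/2}f\|^2$ are at most $C\|f\|^2/W$. Hence $\cN(f)^2\le C\|f\|^2/W$, which is the bound on $\lambda$.

The modulus of a top eigenfunction is again a top eigenfunction. Averaging it over $Q\to VQ$ and normalizing, we get $\Psi\ge0$ with $\Psi(VQ)=\Psi(Q)$. By (\ref{vtau}), $\int v\Psi^2\le4(1-\lambda)\le C/W$, so $\int_{d\le u/2}\Psi^2\ge1/2$.

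Since $w\le1$ and $\lambda^\ell\ge c$, we have $\Psi\le CT^\ell\Psi$ pointwise. The kernel of $T^\ell$ is at most $CW^{k^2}e^{-cW|Q-Q'|^2}$. Let $d(Q)\le u/2$, and let $V_0$ minimize $|VQ-Q'|$ over $V\in U(k)$. Then $|VQ-Q'|\ge|(V-V_0)Q|/2\ge u|V-V_0|/4$. As $\dim U(k)=k^2$,
\[
\Psi(Q)=\int\Psi(VQ)\,dV\le CW^{k^2}\iint e^{-cW|VQ-Q'|^2}\Psi(Q')\,dV\,dQ'\le CW^{k^2/2}\int\Psi .
\]
Therefore $1/2\le\int_{d\le u/2}\Psi^2\le CW^{k^2/2}(\int\Psi)^2$.
\end{proof}

The next lemma disposes of the ends of the chain. Set $\cZ=(P^ng,g)=\lambda^{-n}Z(0)$.

\begin{lemma}\label{l:ends}
For $|\theta|\le W^{-1/2}$,
\[
\|g\|^2\le C\cZ,\qquad \|g_\theta-g\|^2\le C|\theta|^2W\cZ .
\]
\end{lemma}

\begin{proof}
By the spectral theorem and Lemma \ref{l:top},
\[
\cZ\ge(g,\Psi)^2=\lambda^{2\ell}\Big(\int\Psi\Big)^2\ge cW^{-k^2/2}.
\]
The moduli of the kernels $T_\theta$ and $\tau_\theta$ are probability densities multiplied by $\prod|\sigma_{pq}|/\Re\sigma_{pq}\le e^{C|\theta|^2}$. By (\ref{w_b}) and the inequality of arithmetic and geometric means,
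\[
\prod_{j=1}^\ell|w_\theta(Q_j)|\le e^{C\ell|\theta|^2}\,\frac1\ell\sum_{j=1}^\ell e^{-c\ell d(Q_j)^2}.
\]
Thus, for complex $|\theta|\le W^{-1/2}$, the function $|g_\theta|$ is at most $C$ times the convolution of $e^{-c\ell d^2}$ with a probability density. The surface $uU(k)$ is compact and has codimension $k^2$, so
\[
\|g_\theta\|^2\le C\int e^{-2c\ell d^2}dQ\le CW^{-k^2/2}\le C\cZ .
\]
Since $g_\theta$ is analytic in $\theta$, the second bound follows from the Schwarz lemma.
\end{proof}

For $\theta=0$ the integrand of (\ref{Z}), divided by $Z(0)$, is a probability density. Denote the corresponding average by $\langle\cdot\rangle$.

\begin{lemma}\label{l:rigid}
For $j=\lceil N/2\rceil$ and $\ell<i\le N-\ell$,
\[
\big\langle|U(Q_i)-U(Q_j)|\big\rangle\le C\sqrt N/W .
\]
\end{lemma}

\begin{proof}
Write $\eta\cdot Q=\Re\,\Tr\eta Q^*$ and complete the square:
\[
T(Q)\,e^{\eta\cdot Q}=e^{|\eta|^2/4W^2}\,T(Q-\eta/2W^2).
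\]
Since $Q_i-Q_j$ is the sum of the increments between $i$ and $j$, inserting $e^{\eta\cdot(Q_i-Q_j)}$ into (\ref{Z}) has two effects. It produces the factor $e^{|i-j||\eta|^2/4W^2}$, and it places translation operators between some of the $n$ factors $K$ in $(K^ng,g)$. Translations are unitary, so by Lemma \ref{l:ends}
\[
\big\langle e^{\eta\cdot(Q_i-Q_j)}\big\rangle\le e^{N|\eta|^2/4W^2}\|g\|^2/\cZ\le Ce^{N|\eta|^2/4W^2}.
\]
Taking $\eta$ of length $W/\sqrt N$ along each coordinate axis, with both signs, we get $\langle|Q_i-Q_j|\rangle\le C\sqrt N/W$.

Next, there are $a,b\ge W$ with $a+b=n-1$ such that
\[
\langle v(Q_j)\rangle=\frac{(\tau vw\tau P^ag,P^bg)}{\lambda\cZ}\le\frac{\cN(P^ag)\,\cN(P^bg)}{\lambda\cZ}\le\frac CW .
\]
Here we used $x^{2a}(1-\lambda x)\le1/a+1-\lambda$ on $[0,1]$, together with Lemmas \ref{l:top} and \ref{l:ends}.

Finally, $u|U(Q_i)-U(Q_j)|\le2|Q_i-Q_j|+2d(Q_j)$. The left side is bounded, so by (\ref{vd}) it is at most $C(|Q_i-Q_j|+v(Q_j)^{1/2})$. Since $W^{-1/2}\le\sqrt N/W$, the lemma follows.
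\end{proof}

\section{Analysis of $K$ and $K_\theta$}\label{s:4}

Let $\Pi_L$ and $\Pi_R$ be the averages over $Q\to VQ$ and over $Q\to QV$, $V\in U(k)$. They are orthogonal projections which commute with each other and with $K$. The same is true of
\[
\Pi_0=\Pi_L\Pi_R,\qquad \Pi_1=(\Pi_L-\Pi_0)+(\Pi_R-\Pi_0),\qquad \Pi_2=1-\Pi_0 .
\]
The range of $\Pi_1$ is spanned by the functions that are invariant on one side and have mean zero on the other. Note that $\Pi_1\le\Pi_2$.

\begin{lemma}\label{l:gap}
We have
\[
\|K\Pi_2\|\le\lambda-c/W^2,\qquad \|K\Pi_1\|\le\lambda-c/W .
\]
\end{lemma}

\begin{proof}
The substitution $Q\to Q^*$ interchanges $\Pi_L$ and $\Pi_R$. So it suffices to show that the top eigenvalue $\mu$ of $K$ satisfies $\lambda-\mu\ge c\delta^2$ in the following two cases:

(a) on $\mathrm{Ker}\,\Pi_L$, with $\delta=W^{-1}$;

(b) on $\mathrm{Ker}\,\Pi_L\cap\mathrm{Ran}\,\Pi_R$, with $\delta=W^{-1/2}$.

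\noindent We may assume that $\mu\ge\lambda-1/W$, and so $1-\mu\le C/W$.

The group $U(k)$ acts by left multiplication on the finite-dimensional eigenspace, with no invariant vectors. The circle $V_t=\diag\{e^{it},1,\dots,1\}$ acts nontrivially, since its conjugates generate $U(k)$. Hence there is a normalized eigenfunction $f$ with $f(V_tQ)=e^{imt}f(Q)$ for some integer $m\ne0$. For $V=V_{\delta/m}$ we have $f(VQ)=e^{i\delta}f(Q)$ and $|V-1|\le\delta$.

Put $\varphi=\mu^{-1/2}w^{1/2}\tau f$ and $h=w^{1/2}\varphi$. The function $h$ is continuous and has the same symmetries as $f$. Since $\|\varphi\|=1$, $\tau h=\mu^{1/2}f$ and $\|\tau w^{1/2}\|^2=\lambda$,
\begin{equation}\label{h}
(Th,h)=\mu,\qquad (T|h|,|h|)\le\lambda,\qquad \mu\le\|h\|^2\le1 .
\end{equation}
Also $\int v|h|^2\le\int v|\varphi|^2=1-\|h\|^2\le C/W$. By (\ref{vd}), for large $C_1$ the set
\[
\mathcal G=\{Q:\ d(Q)\le C_1W^{-1/2},\ h(Q)\ne0\}
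\]
satisfies $\int_{\mathcal G}|h|^2\ge1/2$.

Let $\omega=h/|h|$, with $\omega=0$ where $h=0$, and set $\Omega_Q=\{Q':|\omega(Q')-\omega(Q)|\ge\delta/4\}$. We claim that
\begin{equation}\label{claim}
p(Q):=\int_{\Omega_Q}T(Q-Q')\,dQ'\ge c,\qquad Q\in\mathcal G .
\end{equation}
Fix $Q=RU\in\mathcal G$, where $R=(QQ^*)^{1/2}$. Define a linear isometry $\gamma$ by $\gamma Q'=VQ'$ in case (a), and by $\gamma Q'=VQ'U^*V^*U$ in case (b). In both cases $h\circ\gamma=e^{i\delta}h$ and $|\gamma Q-Q|\le C/W$. Indeed, in case (a) we have $|\gamma Q-Q|\le\delta|Q|$, and in case (b)
\[
|\gamma Q-Q|=|V(R-u)V^*-(R-u)|\le2\delta\,d(Q).
\]
The relation $\omega\circ\gamma=e^{i\delta}\omega$ gives $p(\gamma Q)=p(Q)$. It also gives $|\omega(\gamma Q)-\omega(Q)|\ge\delta/2$, so that $\Omega_Q\cup\Omega_{\gamma Q}$ is the whole space. Therefore
\[
2p(Q)\ge\int\min\{T(Q-Q'),T(\gamma Q-Q')\}\,dQ'\ge c ,
\]
because the two Gaussians have width of order $1/W$ and their centers are within $C/W$. This proves (\ref{claim}).

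Now write $h'=h(Q')$, $\omega'=\omega(Q')$ and $T=T(Q-Q')$. By (\ref{h}),
\[
\lambda-\mu\ge\frac12\iint T\,|h||h'|\,|\omega-\omega'|^2\ge\frac{\delta^2}{32}\iint_{Q'\in\Omega_Q}T\,|h||h'| .
\]
The last domain of integration is symmetric in $Q,Q'$, and $2|h||h'|\ge|h|^2+|h'|^2-|h-h'|^2$. Since $\frac12\iint T|h-h'|^2=\|h\|^2-\mu\le C/W$, we conclude from (\ref{claim}) that
\[
\lambda-\mu\ge\frac{\delta^2}{32}\Big(\int p\,|h|^2-\frac CW\Big)\ge c\delta^2 .\qedhere
\]
\end{proof}

We measure perturbations of $P$ by the norms
\[
\|f\|_*^2=((1-P)f,f)+N^{-1}\|f\|^2,\qquad [R]=\sup_{f_1,f_2\ne0}\frac{|(Rf_1,f_2)|}{\|f_1\|_*\|f_2\|_*}.
\]
They are suited to $N$ steps of the chain, as the following elementary lemma shows. Its proof, given in the Appendix, uses only $0\le P\le1$.

\begin{lemma}\label{l:stab}
If $\|G\|\le C/N$ and $[R]\le1/5$, then for $n\le N$
\[
\|(P+G+R)^n\|\le C,\qquad \|(P+G+R)^n-(P+G)^n\|\le C[R].
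\]
\end{lemma}

From now on $\theta=N^{-1/2}$. Set $G=(\lambda N)^{-1}\tau w\nu\tau$, so that $\|G\|\le C/N$, and define $R$ by
\begin{equation}\label{dec}
K_\theta/\lambda=P+G+R .
\end{equation}

\begin{lemma}\label{l:R}
(i) For all bounded diagonal $X,Y$ we have $[R]\le C\sqrt N/W$.

(ii) If $\Tr X=\Tr Y=0$, then $[R]+[G]\le C(W^{-1/2}+W/\sqrt N)$.
\end{lemma}

\begin{proof}
Lemma \ref{l:top} gives $\cN(f)^2\le((1-P)f,f)+C\|f\|^2/W$. Hence
\begin{equation}\label{n0}
\|f\|\le\sqrt N\,\|f\|_*,\qquad \cN(f)\le C\sqrt{N/W}\,\|f\|_* ,
\end{equation}
and, by Lemma \ref{l:gap},
\begin{equation}\label{n1}
\|\Pi_2f\|\le CW\|f\|_*,\qquad \cN(\Pi_2f)\le C\sqrt W\,\|f\|_*,\qquad \cN(\Pi_1f)\le C\|f\|_* .
\end{equation}

With $x=|\xi|^2/W^2$, the first two $\theta$-derivatives of the multiplier of $\tau_\theta$ are bounded by $C(x+x^2)e^{-cx}\le C(1-e^{-x/4})$. Thus $\tau_\theta=\tau+\theta\tau'+\theta^2\rho_\theta$, where the multipliers of $\tau'$ and $\rho_\theta$ are bounded in modulus by $C$ times the multiplier of $1-T$. In particular, these two operators and their adjoints map $f$ to vectors of norm at most $C\cN(f)$.

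Multiplying this expansion with (\ref{w_exp}), we get $\lambda R=\theta K'+\theta^2R_2$, where
\[
K'=\tau'w\tau+\tau w\tau'+\tau w'\tau=2\tau\tau'-\tau'v\tau-\tau v\tau'+\tau w'\tau .
\]
By (\ref{N}) and $|w'|\le Cv$, each of the last four terms obeys the bound
\begin{equation}\label{K'}
|(K'f_1,f_2)|\le C\,\cN(f_1)\,\cN(f_2).
\end{equation}
The operator $R_2$ is the sum of $\tau r_\theta\tau$ and of products of bounded operators that have $\tau'$ or $\rho_\theta$ at one end. Since $|r_\theta|\le C(v^{1/2}+\theta)$,
\[
|(R_2f_1,f_2)|\le C\big(\cN(f_1)\|f_2\|+\|f_1\|\,\cN(f_2)+\theta\|f_1\|\|f_2\|\big).
\]
Now (\ref{n0}) yields $\theta^2[R_2]\le CW^{-1/2}$ and $\theta[K']\le C\sqrt N/W$, which proves (i).

For (ii), observe that $K'$ is linear in the pair $(X,Y)$, so $K'=K'_{X,0}+K'_{0,Y}$. If $Y=0$, then $w_\theta$ and the kernel of $\tau_\theta$ are invariant under $Q\to QV$. Hence $K'_{X,0}$ commutes with $\Pi_R$. Permuting the rows of $Q$ amounts to permuting the diagonal entries of $X$. So $\Pi_0K'_{X,0}\Pi_0$ is a symmetric linear function of these entries, and it vanishes because $\Tr X=0$. It follows that
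\[
K'_{X,0}\Pi_0=(\Pi_R-\Pi_0)K'_{X,0}\Pi_0,\qquad \Pi_0K'_{X,0}=\Pi_0K'_{X,0}(\Pi_R-\Pi_0).
\]
The same holds for $K'_{0,Y}$ with $\Pi_L$ in place of $\Pi_R$. Therefore
\[
K'=\Pi_1K'\Pi_0+\Pi_0K'\Pi_1+\Pi_2K'\Pi_2 ,
\]
and (\ref{n0})--(\ref{K'}) give
\[
\theta[K']\le C\theta\big(\sqrt{N/W}+W\big)=C\big(W^{-1/2}+W/\sqrt N\big).
\]
Finally, $\int\nu(VQ)\,dV=k^{-1}\Tr X\,\Tr Y=0$, so $\Pi_0G\Pi_0=0$. Thus $G=\Pi_2G+\Pi_0G\Pi_2$, and $[G]\le CN^{-1}\cdot W\cdot\sqrt N$ by (\ref{n0}) and (\ref{n1}).
\end{proof}

\section{Proofs of Theorems \ref{t:Gin}--\ref{t:k}}\label{s:5}

\begin{proof}[Proof of Theorem \ref{t:k}]
Take $Y=X^*$. In view of (\ref{IR}) and $\prod\sigma_{pq}=1+O(N^{-1/2})$, it suffices to evaluate $Z(\theta)/Z(0)$. In both regimes $[R]\to0$ by Lemma \ref{l:R}, so $\|(P+G+R)^n\|\le C$ by Lemma \ref{l:stab}. Hence (\ref{Z_op}), (\ref{dec}) and Lemma \ref{l:ends} give
\begin{equation}\label{main}
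\frac{Z(\theta)}{Z(0)}=\frac{((P+G+R)^ng,g)}{\cZ}+O\big(\sqrt{W/N}\big),\qquad \|g\|^2\le C\cZ .
\end{equation}

(i) By Lemmas \ref{l:stab} and \ref{l:R}(i), removing $R$ from (\ref{main}) costs $O(\sqrt N/W)$. Since $P+G=\lambda^{-1}\tau w(1+\nu/N)\tau$,
\[
\frac{((P+G)^ng,g)}{\cZ}=\Big\langle\prod_{i=\ell+1}^{N-\ell}\Big(1+\frac{\nu(Q_i)}N\Big)\Big\rangle
=\Big\langle\exp\Big\{\frac1n\sum_{i=\ell+1}^{N-\ell}\nu(Q_i)\Big\}\Big\rangle+O(W/N).
\]
The potential $\nu$ is a bounded Lipschitz function of $U(Q)$. By Lemma \ref{l:rigid}, the last average equals $\langle e^{\nu(Q_j)}\rangle+O(\sqrt N/W)$ with $j=\lceil N/2\rceil$. The law of the chain is invariant under multiplying all $Q_i$ on the left by the same unitary matrix, so $U(Q_j)$ is Haar distributed. Thus $\langle e^{\nu(Q_j)}\rangle=\int e^{\Tr X^*U^*XU}dU$, which proves (i).

(ii) Apply Lemma \ref{l:stab} with the pair $(0,G+R)$ in place of $(G,R)$. By Lemma \ref{l:R}(ii),
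\[
\|(P+G+R)^n-P^n\|\le C\big(W^{-1/2}+W/\sqrt N\big).
\]
Since $(P^ng,g)=\cZ$, assertion (ii) follows from (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gin}]
Apply Theorem \ref{t:k}(i) with $k=2$ and $X=\zeta L$, where $L=\diag\{1,-1\}$. We have $\Tr LU^*LU=4|U_{11}|^2-2$, and $|U_{11}|^2$ is uniformly distributed on $[0,1]$. Hence, with $\epsilon=\sqrt N/W+\sqrt{W/N}$,
\[
\frac{\Theta(z_1,z_2)}{\Theta(z,z)}=\int_0^1e^{|\zeta|^2(4x-2)}dx+O(\epsilon)=e^{2|\zeta|^2}\,\frac{1-e^{-4|\zeta|^2}}{4|\zeta|^2}+O(\epsilon).
\]
Now apply it with $X=\zeta I$ and with $X=-\zeta I$. The two exponential prefactors cancel in the product, and
\[
\frac{\Theta(z_1,z_1)\,\Theta(z_2,z_2)}{\Theta(z,z)^2}=e^{4|\zeta|^2}+O(\epsilon).
\]
Dividing the first relation by the square root of the second, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
This is Theorem \ref{t:k}(ii) with $k=2$ and $X=\zeta L$.
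\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:stab}]
From $0\le P\le1$ we get $\|Pf\|_*\le\|f\|_*\le\sqrt2\,\|f\|$ and
\[
\|Pf\|^2\le(Pf,f)=(1+N^{-1})\|f\|^2-\|f\|_*^2 .
\]
In particular, $|(Rf,Pf)|\le[R]\,\|f\|_*^2$ and $\|Rf\|^2\le2[R]^2\|f\|_*^2$. Since $2[R]+2[R]^2\le1/2$,
\[
\|(P+R)f\|^2\le(1+N^{-1})\|f\|^2-\tfrac12\|f\|_*^2 .
\]
As $\|G\|\le C/N$, the operator $M=P+G+R$ satisfies
\[
\|Mf\|^2\le(1+C/N)\|f\|^2-\tfrac12\|f\|_*^2 .
\]
This gives $\|M^m\|\le C$ for $m\le N$. Applying the inequality to $f,Mf,\dots,M^{n-1}f$ and summing, we also get
\[
\sum_{m=0}^{n-1}\|M^mf\|_*^2\le C\|f\|^2 .
\]
The same bound holds for $M_0^*$, where $M_0=P+G$. By the Cauchy--Schwarz inequality,
\[
|((M^n-M_0^n)f_1,f_2)|=\Big|\sum_{m=0}^{n-1}\big(RM^mf_1,(M_0^*)^{n-1-m}f_2\big)\Big|\le C[R]\,\|f_1\|\,\|f_2\| .\qedhere
\]
\end{proof}

\end{document}
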